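\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Hardness Proof for the \\ Windows Scheduling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Windows Scheduling Problem, or Pinwheel Problem, unit-length jobs share one machine, and each job $j$ must be run at least once in any $p_j$ consecutive time slots. Jacobs and Longo showed that a pseudo-polynomial time algorithm for this problem, or for its variant with exact periods, would yield a randomized quasi-polynomial time algorithm for SAT. Kobayashi, Lin, and Swernofsky recently strengthened this to strong NP-hardness.

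We give a simpler proof of the stronger statement. It is a single direct reduction from Set Splitting, with no intermediate problem, no bound on the number of occurrences of an element, and no randomization.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note concerns the complexity of \emph{Windows Scheduling}, also called \emph{Pinwheel Scheduling}. An instance is a list of unit-length jobs, each job $j$ having a positive integer \emph{period} $p_j$. A schedule gives each of the time slots $0,1,2,\ldots$ to at most one job, and the question is whether some schedule meets the period requirements of all jobs. The problem models a resource that has to return to each of its clients regularly, such as a ground station listening to several satellites~\cite{holte89}.

\medskip
\noindent
\textbf{Problem variants.} With \emph{inexact} periods, job $j$ must occur in every interval of $p_j$ consecutive slots. With \emph{exact} periods, the slots of job $j$ must form a residue class modulo $p_j$. The \emph{density} of a set of jobs is the sum of their values $1/p_j$. We always use the standard representation, in which jobs of equal period are listed one by one. An algorithm is \emph{pseudo-polynomial} if its running time is polynomial in the number of jobs and the largest period.

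\medskip
\noindent
\textbf{Related work.} The problem goes back to Holte et al.~\cite{holte89}, who observed that the two variants coincide at density $1$. For exact periods, Mok et al.~\cite{mok89} gave a reduction from 3-SAT that assigns a prime to each literal and builds the period of a clause from the primes of its literals; see~\cite{km26} for a full account. To carry such a result over to inexact periods, one can pad the instance to density $1$ with jobs whose period is the least common multiple of all periods, as done by Bar-Noy et al.~\cite{bar07}. In general this takes exponentially many jobs.

Jacobs and Longo~\cite{jl14} made the least common multiple quasi-polynomial, by passing through their Partial Coding Problem and a randomized edge clique cover. This gave their main hardness theorem: neither variant has a pseudo-polynomial time algorithm unless SAT can be solved in expected time $n^{O(\log n\log\log n)}$. Kobayashi and Lin~\cite{kl25} obtained a deterministic bound of $n^{O(\log n)}$, improved to $n^{O(\log\log n)}$ in the journal version with Swernofsky. Kleinberg and Mishra~\cite{km26} proved NP-hardness for inexact periods by a delicate padding of the reduction of Mok et al., and Fotakis et al.~\cite{fotakis26} proved PSPACE-completeness. The last two reductions use exponentially large periods and so do not exclude pseudo-polynomial algorithms.

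The closest work is that of Kobayashi, Lin, and Swernofsky~\cite{kls26}, who proved strong NP-completeness at density $1$. They reduce from triangle partition in tripartite graphs with at most three triangles through each vertex. The bound is needed because the periods belonging to a vertex contain one prime for each of its triangles. They establish the hardness of this restricted problem by a second reduction, from bounded-occurrence 3-Dimensional Matching, using a gadget of Dyer and Frieze.

\medskip
\noindent
\textbf{Our contributions.} We give a new proof of strong NP-hardness, and hence of the theorem of Jacobs and Longo for both variants. Two ideas are borrowed. The use of two primes per Boolean choice comes from~\cite{mok89}. From~\cite{kls26} comes the idea of giving each job that enforces a constraint its own filler jobs, so that the total density of the group does not depend on the solution.

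What is new is a reduction in which these ideas apply directly to a textbook problem, Set Splitting. Each set gets the same share of time from each of its elements, whatever their colors, and pads this share by itself. A period then involves only the primes of one set, so occurrences need not be bounded, and the intermediate problem and graph gadgets of~\cite{kls26} disappear. The schedule is obtained by subdividing residue classes and counting what is left. The price is a polynomial of higher degree: our periods are $O(N^7\log^6 N)$ for a source instance of size $N$, against $O(N^4\log^3 N)$ in~\cite{kls26}.

Section~\ref{sec:prelim} states the source problem and proves two standard facts. Section~\ref{sec:hardness} contains the reduction. Apart from the hardness of Set Splitting, we rely only on the Chinese Remainder Theorem and on Chebyshev's bound that the $k$th prime is $O(k\log k)$~\cite[Theorem~9]{hw}.

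\section{Set Splitting and Exact Periods}
\label{sec:prelim}

We begin with the problem we reduce from.

\begin{definition}
Given elements $0,\ldots,n-1$ and sets $e_1,\ldots,e_m$, each consisting of two or three elements, the Set Splitting Problem is to decide whether the elements can be colored red and blue so that every set contains both colors. Such a coloring is called a splitting.
\end{definition}

Set Splitting is NP-complete; see Lov\'asz~\cite{lovasz73} and~\cite[Problem SP4]{garey79}.

The following fact from~\cite{holte89} allows us to treat both scheduling variants at once.

\begin{lemma}
\label{lemma:dense}
An instance of density $1$ is feasible with inexact periods if and only if it is feasible with exact periods.
\end{lemma}
\textbf{Proof.} A schedule for exact periods is also one for inexact periods. Conversely, take a schedule for inexact periods, a common multiple $L$ of all periods, and any slot $t$. For each job $j$, the interval $[t,t+L)$ divides into $L/p_j$ blocks of length $p_j$, each containing an execution of $j$. These executions already use all $\sum_j L/p_j=L$ slots, so no block contains a second execution of its job. Thus $j$ occurs exactly once in $[t,t+p_j)$, for every $t$. Comparing the intervals starting at $t$ and $t+1$ shows that $j$ occupies $t$ if and only if it occupies $t+p_j$.
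\hfill$\Box$

\medskip
All periods in our reduction are multiples of $n$. We call the $n$ residue classes modulo $n$ \emph{lanes}. With exact periods, each job stays in one lane.

\begin{lemma}
\label{lemma:lanes}
If $a$ and $a'$ are relatively prime, then two jobs with exact periods $na$ and $na'$ cannot share a lane.
\end{lemma}
\textbf{Proof.} Write the slots of the common lane as $v+ns$ with $s=0,1,2,\ldots$. One job uses all $s$ in some class modulo $a$, and the other all $s$ in some class modulo $a'$. By the Chinese Remainder Theorem these classes intersect.
\hfill$\Box$

\section{Single-machine Windows Scheduling}
\label{sec:hardness}

This section is devoted to the following theorem.

\begin{theorem}
\label{thm:main}
Windows Scheduling with one machine and unit-length jobs is strongly NP-hard, both for exact and for inexact periods, even on instances of density~$1$.
\end{theorem}

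Consider a Set Splitting instance, and let $d_v\le m$ be the number of sets containing element $v$. Let $r_0<b_0<\cdots<r_{n-1}<b_{n-1}$ be the $2n$ smallest primes greater than $m$. For each set $e_i$ define
$$
R_i=\prod_{v\in e_i} r_v\ ,\qquad B_i=\prod_{v\in e_i} b_v\ ,\qquad
f_i=\sum_{v\in e_i}\frac{R_iB_i}{r_v}-R_i-B_i\ .
$$
The sum has at least two terms, each an integer multiple of $B_i$, and $B_i>R_i$. Hence $f_i$ is a positive integer. The scheduling instance consists of
\begin{itemize}
\item for each element $v$, a group of $(r_v-d_v)\,b_v\ge 1$ \emph{anchors} of period $nr_vb_v$;
\item for each set $e_i$, one \emph{red job} of period $nR_i$, one \emph{blue job} of period $nB_i$, and $f_i$ \emph{fillers} of period $nR_iB_i$.
\end{itemize}

\begin{example}
For $n=2$ and the single set $e_1=\{0,1\}$, the primes are $2,3,5,7$. We obtain $3$ anchors of period $12$, $28$ anchors of period $70$, a red job of period $20$, a blue job of period $42$, and $116$ fillers of period $420$.
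\end{example}

\begin{lemma}
\label{lemma:size}
The instance has density $1$. Its periods and its number of jobs are polynomially bounded in $N=n+m$, and it can be computed in polynomial time.
\end{lemma}
\textbf{Proof.} The anchors of $v$ have density $\frac1n(1-d_v/r_v)$. The jobs of $e_i$ have density
$$
\frac{B_i+R_i+f_i}{nR_iB_i}=\frac1n\sum_{v\in e_i}\frac1{r_v}\ .
$$
Summed over all sets this gives $\frac1n\sum_v d_v/r_v$, so the total density is $1$.

The primes used are among the first $m+2n$ primes. They are therefore $O(N\log N)$ and can be found by trial division. Each period is $n$ times a product of at most six of them, and thus $O(N^7\log^6N)$. At density $1$, the number of jobs is at most the largest period.
\hfill$\Box$

\begin{lemma}
\label{lemma:sound}
If the instance is feasible with exact periods, then there is a splitting.
\end{lemma}
\textbf{Proof.} Pick one anchor of each element. The numbers $r_vb_v$ are pairwise relatively prime, so by Lemma~\ref{lemma:lanes} these $n$ anchors lie in $n$ different lanes. In this way every lane belongs to exactly one element. Color an element red if its lane contains a red job, and blue otherwise.

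If $v\notin e_i$, then $r_vb_v$ is relatively prime to $R_i$ and to $B_i$. By Lemma~\ref{lemma:lanes}, the red job of $e_i$ therefore lies in the lane of some $u\in e_i$, and the blue job in the lane of some $w\in e_i$. Element $u$ is red by definition. As $B_i$ is relatively prime to every $R_k$, the lane of $w$ contains no red job, so $w$ is blue.
\hfill$\Box$

\begin{lemma}
\label{lemma:complete}
If there is a splitting, then the instance is feasible with exact periods.
\end{lemma}
\textbf{Proof.} We first share out each lane, and then schedule the jobs of each set within its share.

Fix an element $v$, and let $q_v=r_v$ if $v$ is red and $q_v=b_v$ if $v$ is blue. The lane $v \bmod n$ consists of $r_vb_v$ classes modulo $nr_vb_v$, which we call \emph{cells}. To each set $e_i$ containing $v$ give the class
$$
T_{v,i}=\{\,t \mid t\equiv v+ni \pmod{nq_v}\,\}\ .
$$
These classes are pairwise disjoint because $1\le i\le m<q_v$, and each consists of $r_vb_v/q_v\le b_v$ cells. Give these $d_v$ sets further unused cells of the lane, chosen arbitrarily, until each owns exactly $b_v$ cells; see Figure~\ref{fig:lane}. This is possible since $d_v<r_v$. There remain $(r_v-d_v)\,b_v$ cells, one for each anchor of $v$.

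Now fix a set $e_i$, a red element $u\in e_i$, and a blue element $w\in e_i$. Schedule the red job of $e_i$ on the class $u+ni$ modulo $nR_i$, and the blue job on the class $w+ni$ modulo $nB_i$. As $r_u$ divides $R_i$ and $b_w$ divides $B_i$, these classes are contained in $T_{u,i}$ and $T_{w,i}$. They thus lie in different lanes and use only cells owned by $e_i$.

Finally, divide the cells owned by $e_i$ into classes modulo $nR_iB_i$. For each $v\in e_i$, the $b_v$ cells in lane $v$ yield $b_v\cdot R_iB_i/(r_vb_v)=R_iB_i/r_v$ classes. In total, the red job occupies $B_i$ of these classes and the blue job $R_i$. Exactly $f_i$ classes are left, one for each filler of $e_i$.
\hfill$\Box$

\begin{figure}[ht]
\begin{minipage}{0.48\textwidth}
\centering
\begin{tabular}{c|ccccc}
$v$ red & 0 & 1 & 2 & 3 & 4\\
\hline
0 & $\cdot$ & $\cdot$ & $\cdot$ & $\cdot$ & $\cdot$\\
1 & \textbf{1} & \textbf{1} & \textbf{1} & \textbf{1} & \textbf{1}\\
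2 & \textbf{2} & \textbf{2} & \textbf{2} & \textbf{2} & \textbf{2}
\end{tabular}
\end{minipage}
\begin{minipage}{0.48\textwidth}
\centering
\begin{tabular}{c|ccccc}
$v$ blue & 0 & 1 & 2 & 3 & 4\\
\hline
0 & $\cdot$ & \textbf{1} & \textbf{2} & $\cdot$ & $\cdot$\\
1 & $\cdot$ & \textbf{1} & \textbf{2} & 1 & 1\\
2 & $\cdot$ & \textbf{1} & \textbf{2} & 2 & 2
\end{tabular}
\end{minipage}
\caption{\label{fig:lane}
The lane of an element $v\in e_1\cap e_2$ with $r_v=3$ and $b_v=5$. The cell of slot $v+ns$ is drawn in row $s\bmod 3$ and column $s\bmod 5$. Cells marked $i$ are owned by $e_i$, with $T_{v,i}$ in bold, and dots are anchors. Each set owns five cells under either color.}
\end{figure}

\noindent
\textbf{Proof of Theorem~\ref{thm:main}.} By Lemma~\ref{lemma:size}, the reduction runs in polynomial time and produces instances of density $1$ with polynomially bounded periods. By Lemmas~\ref{lemma:sound} and~\ref{lemma:complete}, such an instance is feasible with exact periods if and only if a splitting exists. By Lemma~\ref{lemma:dense}, the same holds with inexact periods.
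\hfill$\Box$

\medskip
The theorem of Jacobs and Longo is an immediate consequence.

\begin{corollary}
If Windows Scheduling with one machine and unit-length jobs has a pseudo-polynomial time algorithm, for exact or for inexact periods, then $\mathrm{P}=\mathrm{NP}$. In particular, SAT instances of length $n$ can then be solved in expected time $n^{O(\log n\log\log n)}$.
\end{corollary}
\textbf{Proof.} On the instances constructed above, the algorithm runs in time polynomial in $N$ and decides Set Splitting.
\hfill$\Box$

\section{Summary and Conclusion}

We have derived the strong NP-hardness of Windows Scheduling from Set Splitting in one step. Coprimality keeps red and blue jobs in different lanes, which encodes the coloring. Because the share of time owned by a set is the same under every coloring, each set can be padded separately, and the least common multiple of all periods plays no part in the construction. Whether the problem with inexact periods remains PSPACE-hard for polynomially bounded periods is left open in~\cite{fotakis26}. Instances of density $1$ cannot settle this unless $\mathrm{NP}=\mathrm{PSPACE}$, since that case lies in NP~\cite{holte89,kls26}.

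\begin{thebibliography}{99}

\bibitem{bar07}
A.~Bar-Noy, R.~E. Ladner, and T.~Tamir.
Windows scheduling as a restricted version of bin packing.
\emph{ACM Transactions on Algorithms}, 3(3), 2007.

\bibitem{fotakis26}
D.~Fotakis, S.~Kanellopoulos, G.~Mitropoulos, A.~Pagourtzis, C.~Papadimitriou, C.~Pergaminelis, and T.~Tolias.
Pinwheel scheduling is PSPACE-complete.
arXiv:2611.34869, 2026.

\bibitem{garey79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{hw}
G.~H. Hardy and E.~M. Wright.
\emph{An Introduction to the Theory of Numbers}.
Oxford University Press, 5th edition, 1979.

\bibitem{holte89}
R.~Holte, A.~Mok, L.~Rosier, I.~Tulchinsky, and D.~Varvel.
The pinwheel: a real-time scheduling problem.
In \emph{Proc. 22nd Hawaii International Conference on System Sciences}, pages 693--702, 1989.

\bibitem{jl14}
T.~Jacobs and S.~Longo.
A new perspective on the windows scheduling problem.
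arXiv preprint, October 2014.

\bibitem{km26}
R.~Kleinberg and A.~Mishra.
NP-hardness and a PTAS for the pinwheel problem.
arXiv:2604.13974, 2026.

\bibitem{kl25}
Y.~Kobayashi and B.~Lin.
Hardness and fixed parameter tractability for pinwheel scheduling problems.
In \emph{Proc. ISAAC 2025}, LIPIcs 359, pages 47:1--47:15, 2025.
Journal version with J.~Swernofsky, 2026.

\bibitem{kls26}
Y.~Kobayashi, B.~Lin, and J.~Swernofsky.
Dense pinwheel packing is strongly NP-complete.
arXiv:2609.20075, 2026.

\bibitem{lovasz73}
L.~Lov\'asz.
Coverings and colorings of hypergraphs.
In \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing}, pages 3--12, 1973.

\bibitem{mok89}
A.~Mok, L.~Rosier, I.~Tulchinsky, and D.~Varvel.
Algorithms and complexity of the periodic maintenance problem.
\emph{Microprocessing and Microprogramming}, 27:657--664, 1989.

\end{thebibliography}

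\end{document}
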